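\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Generators and relations for smooth limits of hypersurfaces}
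\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth limit of hypersurfaces of prime degree $p$ is a hypersurface if and only if the limit of the homogeneous coordinate rings has no minimal relation of degree larger than $p$.\\
As a consequence, for limits of fixed dimension generated in bounded degree, Mori's question has a positive answer for all but finitely many primes. The unrestricted question is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth specialization of hypersurfaces need not be a hypersurface. Mori \cite{Mori} gave examples in every composite degree, and asked whether examples of prime degree exist in dimension at least $3$. The restriction on the dimension is necessary, because of the limits of quintic surfaces and curves studied by Horikawa \cite{Hor} and Griffin \cite{Gri}. We say that \emph{Mori's question has a positive answer} in a given degree if every smooth limit is a hypersurface.

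For quadrics and cubics a positive answer follows from the classification of Fano manifolds of large index. Ottem and Schreieder \cite{OS} obtained it for quintics of dimension at least $3$ and for septic threefolds. DeVleming and Stapleton \cite{DS} related smooth limits to degenerations of the ambient projective space. Such degenerations were recently used in \cite{DLT} to construct smooth limits of complete intersection surfaces of type $(3,7)$ that are not complete intersections.

The aim of this paper is to give a criterion that applies in every prime degree. A smooth limit $X$ carries a limit $L$ of the hyperplane bundle and a graded subalgebra
\[ R\subset \bigoplus_{m\ge0}H^0(X,L^m),\]
which is the flat limit of the homogeneous coordinate rings. We call $R$ the \emph{limit ring}; it has the same degrees of generators and relations as the section ring of the family. Our main result is the following (Theorem \ref{thm.main2}).

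\begin{theorem}\label{thm.main}
Let $(X,L)$ be a smooth limit of hypersurfaces of prime degree $p$ and dimension $n\ge2$. Then $(X,L)$ is a hypersurface if and only if the minimal relations of its limit ring have degree at most $p$.
\end{theorem}

Nothing is assumed about the base locus of $|L|$, the depth of $R$ or the constancy of the numbers $h^0(L^m)$ in the family. For surfaces the bound $p$ cannot be replaced by $p+1$.

The first application (Corollary \ref{cor.bounded}) is that, for fixed $n$ and $w$ and for every sufficiently large $d$, a non-hypersurface smooth limit of degree $d$ generated in degrees $\le w$ exists exactly when $d$ has a prime factor $\le w$. We also show, in arbitrary degree, that limit rings that are complete intersections come from iterating Mori's construction (Corollary \ref{cor.ci}). For $n\ge3$ the same holds for Cohen--Macaulay limit rings of codimension at most $3$ (Corollary \ref{cor.pfaffian}). These results fall short of a complete answer to Mori's question; see Remark \ref{rem.open}.

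The proof has two steps. The bound on the relations makes $R$ a hypersurface in a flat degeneration $S$ of the polynomial ring. A translation of affine space then degenerates to an action of the additive group on $\Spec S$, and the behaviour of its orbits at infinity forces $S$ to be a polynomial ring. The use of derivations of negative degree to recognize cones and projective spaces goes back to Mori and Sumihiro \cite{MS} and to Wahl \cite{Wahl}.

\subsection*{General notation}
We work over $\C$ and write $O=\C[[t]]$, $K=\C((t))$ and $K[x]=K[x_0,\ldots,x_{n+1}]$, where $n\ge2$. Graded $\C$-algebras are finitely generated, nonnegatively graded and equal to $\C$ in degree $0$. For such an algebra $B$ we use the following conventions.
\begin{itemize}
\item $H_B(T)=\sum_m\dim B_m\,T^m$ is the Hilbert series of $B$.

\item The \emph{punctured cone} of $B$ is the complement of the vertex in $\Spec B$, with the action of $\C^*$ given by the grading.

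\item A \emph{minimal presentation} is a graded isomorphism
\[B=\C[y_1,\ldots,y_N]/(f_1,\ldots,f_q)\]
in which the $y_l$ are minimal homogeneous generators of the algebra and the $f_i$ are minimal homogeneous generators of the ideal. Thus $f_i\in(y_1,\ldots,y_N)^2$. The \emph{codimension} of $B$ is $N-\dim B$.
\end{itemize}

\section{Background}

\begin{definition}\label{def.limit}
A \emph{smooth limit} of degree $d$ is the special fibre $(X,L)$ of a given smooth projective family $\sX\to\Spec O$ with an ample line bundle $\sL$, whose generic fibre is a hypersurface $\{F=0\}\subset\PP^{n+1}_K$ of degree $d$ polarized by $\Oh(1)$. Its \emph{limit ring} is
\[ R=\sR/t\sR,\qquad\text{where}\quad \sR=\bigoplus_{m\ge0}H^0(\sX,\sL^m).\]
We say that $(X,L)$ \emph{is a hypersurface} if it is isomorphic to a hypersurface of $\PP^{n+1}$ polarized by $\Oh(1)$.
\end{definition}

The $O$-modules $\sR_m$ are free and $\sR\otimes_OK=K[x]/(F)$. Therefore
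\begin{equation}\label{eqn.hilbert}
H_R(T)=\frac{1-T^d}{(1-T)^{n+2}}.
\end{equation}
The restriction $R_m\to H^0(X,L^m)$ is injective for every $m$ and bijective for large $m$. Hence $R$ is a domain and its punctured cone is a principal $\C^*$-bundle over $X$. In particular \emph{the punctured cone of $R$ is smooth and $\C^*$ acts freely on it}.

\begin{remark}\label{rem.picard}
Assume $n\ge3$. By the Lefschetz theorem $\Pic(\sX)=\Pic(\sX_K)$ is generated by the extension of $\Oh(1)$, so this extension is automatically ample. Since Hodge numbers are constant, we have $H^1(X,\Oh_X)=H^2(X,\Oh_X)=0$ and every line bundle on $X$ extends to $\sX$. It follows that $\Pic(X)=\Z L$, and that the section ring of $(X,L)$ is factorial.
\end{remark}

\begin{example}[Mori \cite{Mori}]\label{ex.mori}
Let $d=ak$ with $a,k\ge2$, and let $f,g$ be general forms of degrees $a,d$ in $x_0,\ldots,x_{n+1}$. The equations
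\[ f(x)=tz,\qquad z^k=g(x)\]
define a smooth family in $\PP(1,\ldots,1,a)$ with generic fibre $\{f^k=t^kg\}$. The limit ring is $\C[x,z]/(f,z^k-g)$, which is generated in degrees $1$ and $a$. The limit is not a hypersurface, since $|L|$ maps $X$ with degree $k$ onto $\{f=0\}$.
\end{example}

We shall use the following characterization of projective space.

\begin{theorem}[Wahl \cite{Wahl}]\label{thm.wahl}
Let $M$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\ge2$. If $H^0(X,T_X\otimes M^{-1})\ne0$, then $(X,M)\simeq(\PP^n,\Oh(1))$.
\end{theorem}

\begin{lemma}\label{lem.degrees}
Let $R$ be the limit ring of a smooth limit of degree $d$.
\begin{enumerate}
\item If $d=1$, then $R$ is a polynomial ring on $n+1$ variables of degree $1$.
\item If $d\ge2$, then the degree of every minimal generator of $R$ is strictly smaller than the degree of some minimal relation.
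\end{enumerate}
\end{lemma}

\begin{proof}
If $d=1$, then $H^0(X,T_X\otimes L^{-1})\neq0$ by semicontinuity, so $(X,L)=(\PP^n,\Oh(1))$. By (\ref{eqn.hilbert}), $R$ is the whole section ring.

Assume $d\ge2$. A nonzero derivation of $R$ of degree $-j<0$ is a homogeneous vector field on the punctured cone. Equivalently, it is a nonzero section of $\Sigma\otimes L^{-j}$, where
\[0\longrightarrow\Oh_X\longrightarrow\Sigma\longrightarrow T_X\longrightarrow0\]
is the Atiyah extension of $L$. We have $H^0(X,L^{-j})=0$. Since $L^n=d>1$, Theorem \ref{thm.wahl} gives $H^0(X,T_X\otimes L^{-j})=0$. So no such derivation exists.

In a minimal presentation every variable $y_l$ must then occur in some $f_i$, for otherwise $\partial/\partial y_l$ would descend to $R$. Since $f_i$ has no linear terms, $\deg y_l<\deg f_i$.
\end{proof}

\bigskip
\section{Degenerations of the polynomial ring}

In this section and the next we fix a smooth limit of degree $d\ge2$ and keep the notation of Definition \ref{def.limit}.

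\begin{definition}\label{def.model}
An \emph{ambient model} consists of a choice of the equation $F$ and of a graded $O$-subalgebra $\sS\subset K[x]$, generated by finitely many elements of positive degree, such that:
\begin{enumerate}
\item $\sS[1/t]=K[x]$ and $F\in\sS$;
\item the projection $K[x]\to K[x]/(F)$ induces an isomorphism $\sS/F\sS\simeq\sR$.
\end{enumerate}
We write $S=\sS/t\sS$, and denote again by $F$ its class in $S$.
\end{definition}

Every $\sS_m$ is a lattice in $K[x]_m$, so that
\begin{equation}\label{eqn.model}
H_S(T)=\frac1{(1-T)^{n+2}},\qquad S/FS=R.
\end{equation}
Comparison with (\ref{eqn.hilbert}) shows that $F$ is not a zero divisor in $S$. As $F$ has positive degree and $R$ is a domain, $S$ is a domain too. Moreover $\Spec S$ is smooth at every point of $\{F=0\}$ other than the vertex.

\begin{proposition}\label{prop.model}
Assume that the minimal relations of $R$ have degree at most $d$. Then there exists an ambient model such that $S$ is generated by homogeneous liftings of the minimal generators of $R$.
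\end{proposition}

\begin{proof}
By flatness and Nakayama's lemma, a minimal presentation of $R$ lifts to a graded presentation
\[\sR=O[y_1,\ldots,y_N]/(f_1,\ldots,f_q),\qquad \deg f_i\le d.\]
By Lemma \ref{lem.degrees} every $y_l$ has degree smaller than $d$. Its image in $K[x]/(F)$ is therefore represented by a unique homogeneous polynomial $Y_l$. Put $\sS=O[Y_1,\ldots,Y_N]$. The $Y_l$ of degree $1$ span $K[x]_1$, so $\sS[1/t]=K[x]$.

The polynomials $f_i(Y)$ are divisible by $F$ and have degree at most $d$. Hence $f_i(Y)=c_iF$ with $c_i\in K$. The $c_i$ are not all zero, because $K[x]$ is not a quotient of $\sR\otimes_OK$. After multiplying $F$ by a power of $t$, we may assume that all the $c_i$ belong to $O$ and that one of them is a unit. Then $F\in\sS$, and we have surjections
\[\sR=O[y]/(f_1,\ldots,f_q)\longrightarrow\sS/F\sS\longrightarrow\sR\]
whose composition is the identity. Both are isomorphisms.
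\end{proof}

Suppose now that $S=A[z]$ is a polynomial ring in a homogeneous element $z$ over a graded subalgebra $A$. By the \emph{$z$-axis} we mean the fibre of $\Spec S\to\Spec A$ over the vertex.

\begin{lemma}\label{lem.descent}
Assume that $S=A[z]$, with $\deg z=a$, and that $F$ does not vanish identically on the $z$-axis. Then $a$ divides $d$, a scalar multiple of $F$ is monic of degree $d/a$ in $z$, and $A$ is the limit ring of a smooth limit of degree $a$.
\end{lemma}

\begin{proof}
The first two assertions follow from the homogeneity of $F$. They show that $R=A[z]/(F)$ is finite and free over $A$. Regularity descends along faithfully flat maps, so the punctured cone of $A$ is smooth.

Lift $z$ to $\tilde z\in\sS_a$ and put $\sA=\sS/\tilde z\sS$. Since $z$ is not a zero divisor in $S$, the algebra $\sA$ is flat over $O$, and
\[\sA/t\sA=A,\qquad \sA\otimes_OK=K[x]/(\tilde z).\]
Let $W\subset\Spec\sA$ be the complement of the vertex section, and let $\sY=\Proj\sA$. The locus where $W\to\Spec O$ is not smooth is closed, is invariant under the multiplicative group, and misses the special fibre. Its image in the proper $O$-scheme $\sY$ is closed, hence empty. Thus $W$ is smooth over $O$.

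For every prime $\ell$, the fixed scheme of the finite group $\mu_\ell$ in $W$ is also smooth over $O$, since we are in characteristic $0$. Its generic fibre is empty, because $K[x]/(\tilde z)$ is generated in degree $1$. So the fixed scheme is empty, and the multiplicative group acts freely on $W$.

It follows that $\sY$ is smooth over $O$ and that $\Oh_{\sY}(1)$ is an ample line bundle. The generic fibre is the hypersurface $\{\tilde z=0\}$. The natural map
\[\sA\longrightarrow\bigoplus_{m\ge0}H^0(\sY,\Oh_{\sY}(m))\]
is bijective after inverting $t$, and is injective modulo $t$ because $A$ is a domain. It is therefore an isomorphism, and $A$ is the limit ring of $\sY$.
\end{proof}

\bigskip
\section{Limits of translations}

In this section we show that an ambient model is trivial as soon as its punctured cone has no points with nontrivial stabilizer.

\begin{lemma}\label{lem.slice}
Let $B$ be a graded domain such that $\C^*$ acts freely on its punctured cone, and let $D$ be a nonzero derivation of $B$ of degree $-1$. Then there exists $z\in B_1$ with $Dz=1$, and $B$ is the polynomial ring in $z$ over $\ker D$.
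\end{lemma}

\begin{proof}
Choose nonzero homogeneous generators $y_1,\ldots,y_N$ of positive degrees $w_1,\ldots,w_N$, and regard $\Spec B$ as a closed subvariety of $\C^N$. Put
\[\nu_l=\max\{j\mid D^jy_l\ne0\},\qquad \lambda=\max_l\frac{\nu_l}{w_l}.\]
Since $D$ is nonzero and lowers degrees by one, we have $0<\lambda\le1$. Fix an index $h$ with $\nu_h=\lambda w_h$, and a closed point $q\in\Spec B$ at which $D^{\nu_h}y_h$ does not vanish.

The derivation $D$ is locally nilpotent, so it integrates to an action of the additive group. The orbit $q(\tau)$ of $q$ has coordinates
\[ y_l(q(\tau))=\sum_{j=0}^{\nu_l}\frac{\tau^j}{j!}(D^jy_l)(q).\]
For real $\tau>0$, apply to $q(\tau)$ the element $\tau^{-\lambda}\in\C^*$. This multiplies the $l$-th coordinate by $\tau^{-\lambda w_l}$. As $\tau\to+\infty$ the resulting points converge to a point $o\in\Spec B$, with
\[ y_l(o)=\begin{cases}(D^{\nu_l}y_l)(q)/\nu_l!&\text{if }\nu_l=\lambda w_l,\\ 0&\text{otherwise.}\end{cases}\]
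In particular $y_h(o)\ne0$, so $o$ is not the vertex.

Let $r$ be the denominator of $\lambda$ in lowest terms. Whenever $y_l(o)\neq0$ the number $\lambda w_l$ is an integer, so $r$ divides $w_l$. Hence $\mu_r$ fixes $o$, and the hypothesis gives $r=1$. Thus $\lambda=1$ and $D^{w_h}y_h$ is a nonzero constant. A scalar multiple $z$ of $D^{w_h-1}y_h$ has degree $1$ and satisfies $Dz=1$.

The last assertion is the slice theorem for locally nilpotent derivations (see e.g. \cite[Chap. 1]{Fre}).
\end{proof}

\begin{proposition}\label{prop.free}
Let $\sS$ be an ambient model. If $\C^*$ acts freely on the punctured cone of $S$, then $S$ is a polynomial ring on $n+2$ variables of degree $1$. In particular $(X,L)$ is a hypersurface.
\end{proposition}

\begin{proof}
Since $\sS$ is finitely generated, the derivation $t^e\partial/\partial x_0$ of $K[x]$ preserves $\sS$ for large $e$. It does not do so for very negative $e$, because $\sS_1$ spans $K[x]_1$ and $\sS_0=O$. Take the least integer $e$ for which $\sS$ is preserved. The induced derivation $D$ of $S$ has degree $-1$, and it is nonzero by the minimality of $e$.

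By Lemma \ref{lem.slice} we have $S=A[z]$, with $A=\ker D$ and $\deg z=1$. There are two cases.

If $F$ vanishes on the $z$-axis, then $\Spec S=\Spec A\times\mathbb{A}^1$ is smooth at the nonzero points of this axis. So $A$ is regular at its vertex, and is therefore a graded polynomial ring.

If $F$ does not vanish identically on the $z$-axis, Lemma \ref{lem.descent} shows that $A$ is the limit ring of a smooth limit of degree $1$. It is then a polynomial ring by Lemma \ref{lem.degrees}.

In both cases $S$ is a graded polynomial ring, and (\ref{eqn.model}) shows that it has $n+2$ variables, all of degree $1$. Finally $X=\Proj(S/FS)$.
\end{proof}

\begin{theorem}\label{thm.main2}
Let $(X,L)$ be a smooth limit of degree $d\ge2$ whose limit ring has all its minimal relations in degrees $\le d$. Assume that either
\begin{enumerate}
\item the degree of every minimal generator is coprime to $d$, or
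\item $d$ is prime.
\end{enumerate}
Then $(X,L)$ is a hypersurface.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.degrees} the minimal generators have degree smaller than $d$, so (2) implies (1). Assume (1), and consider the ambient model of Proposition \ref{prop.model}. Let $q$ be a closed point of the punctured cone of $S$, with stabilizer $\mu_r$.

If $F(q)=0$, then $q$ belongs to the punctured cone of $R$, so $r=1$. If $F(q)\ne0$, then $r$ divides $d$. It also divides the degree of any generator that does not vanish at $q$, so again $r=1$. The conclusion follows from Proposition \ref{prop.free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
One implication is Theorem \ref{thm.main2}. Conversely, if $(X,L)$ is a hypersurface, then its degree is $L^n=p$, and by (\ref{eqn.hilbert}) its homogeneous coordinate ring is $R$. This ring has a single minimal relation, of degree $p$.
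\end{proof}

\bigskip
\section{Examples and applications}

Neither hypothesis of Theorem \ref{thm.main2} can be omitted. In Example \ref{ex.mori} the relations have degree at most $d$, but there is a generator whose degree $a>1$ divides $d$. The next example concerns the bound on the relations.

\begin{example}
Horikawa's numerical quintic surfaces of type $\mathrm{II}_b$ are limits of quintic surfaces, and their canonical system has a base point \cite{Hor}. Here $L=K_X$ and the limit ring is the canonical ring, which has relations in degrees $\le6$ by \cite{Gri}. So for $n=2$ the bound $p$ in Theorem \ref{thm.main} cannot be replaced by $p+1$.
\end{example}

We now show that the bound on the relations is automatic when $d$ is large compared with the degrees of the generators. We need two classical results.

\medskip
{\sc Persistence.} Let $h$ be the Hilbert function of $Q/I$, where $Q$ is a polynomial ring on variables of degree $1$ and $I$ is a homogeneous ideal. Macaulay's inequality $h(m+1)\le h(m)^{\langle m\rangle}$ holds for every $m\ge1$, and is an equality for large $m$. By Gotzmann's theorem, if $I$ is generated in degrees $\le g$ and equality holds for $m=g$, then equality holds for every $m\ge g$. See \cite{Got} and \cite[Sec. 4.2 and 4.3]{BH}.

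\medskip
{\sc Primality in bounded degree.} For every $N,g$ there exists an integer $E$ with the following property \cite{vdDS}. Let $I\subset\C[y_1,\ldots,y_N]$ be a proper ideal generated by polynomials of ordinary degree $\le g$. Suppose that, for all polynomials $u,v$ of ordinary degree $\le E$, the condition $uv\in I$ implies $u\in I$ or $v\in I$. Then $I$ is prime.

\begin{proposition}\label{prop.bounded}
For every $n\ge2$ and $w\ge1$ there exists an integer $d_0>w$ with the following property. If a smooth limit has dimension $n$ and degree $d\ge d_0$, and its limit ring is generated in degrees $\le w$, then the minimal relations have degree at most $d$.
\end{proposition}

\begin{proof}
Write a minimal presentation as $R=P/J$, with $P=\C[y_1,\ldots,y_N]$ and $\deg y_l=w_l\le w$. By (\ref{eqn.hilbert}) there are exactly $n+2$ generators of degree $1$, and at most $\binom{m+n+1}{n+1}$ of degree $m$. Only finitely many sequences $(w_1,\ldots,w_N)$ can occur, so it is enough to find $d_0$ for one of them.

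Embed $P$ in $Q=\C[u_1,\ldots,u_N]$, where $\deg u_l=1$, by $y_l\mapsto u_l^{w_l}$. As $Q$ is free over $P$, for every homogeneous ideal $I\subset P$ we have
\begin{equation}\label{eqn.extension}
H_{Q/IQ}(T)=H_{P/I}(T)\prod_{l=1}^N\frac{1-T^{w_l}}{1-T}.
\end{equation}
Let $I_0\subset P$ be generated by the variables of degree larger than $1$, so that $H_{P/I_0}=(1-T)^{-n-2}$. Let $h$ be the Hilbert function of $Q/I_0Q$. Choose $g\ge1$ such that $h(m+1)=h(m)^{\langle m\rangle}$ for all $m\ge g$, and let $E$ be the primality bound for $N,g$. These numbers depend only on the $w_l$. Assume
\[ d>\max\{w,\ g+1,\ 2wE\}.\]

Let $I\subset J$ be generated by the homogeneous elements of $J$ of degree $\le g$, and let $h'$ be the Hilbert function of $Q/IQ$. By (\ref{eqn.hilbert}) and (\ref{eqn.extension}), the Hilbert function of $Q/JQ$ agrees with $h$ in degrees smaller than $d$. Hence $h'(m)=h(m)$ for $m\le g$, and
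\[h(g+1)\le h'(g+1)\le h'(g)^{\langle g\rangle}=h(g+1).\]
By persistence $h'=h$, and (\ref{eqn.extension}) gives
\[H_{P/I}(T)=\frac1{(1-T)^{n+2}}.\]
In particular $I$ and $J$ agree in all degrees smaller than $d$.

A polynomial of ordinary degree $\le E$ has weighted degree $\le wE<d$, so it lies in $I$ if and only if it lies in $J$. Since $J$ is prime and contains $I$, the primality criterion shows that $I$ is prime.

Finally, comparing dimensions in degree $d$, we find $G\in J_d$ with $G\notin I$. It is not a zero divisor in $P/I$, so $P/(I,G)$ has the Hilbert series (\ref{eqn.hilbert}). Therefore $J=(I,G)$, which is generated in degrees $\le d$.
\end{proof}

\begin{corollary}\label{cor.bounded}
Fix $n\ge2$ and $w\ge1$. For every sufficiently large $d$ the following conditions are equivalent.
\begin{enumerate}
\item Every smooth limit of dimension $n$ and degree $d$, whose limit ring is generated in degrees $\le w$, is a hypersurface.
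\item The integer $d$ has no prime factor $\le w$.
\end{enumerate}
In particular {\rm(1)} holds for all but finitely many primes $d$.
\end{corollary}

\begin{proof}
Let $d\ge d_0$. If (2) holds, then (1) follows from Proposition \ref{prop.bounded} and Theorem \ref{thm.main2}. If $d$ has a prime factor $a\le w$, then $a<d$ and Example \ref{ex.mori} contradicts (1).
\end{proof}

In the remaining applications there is no restriction on $d$. The first one may well be known to experts.

\begin{corollary}\label{cor.ci}
Assume that the limit ring $R$ of a smooth limit of degree $d\ge2$ is a complete intersection. Then there is a factorization $d=k_1\cdots k_r$, with $k_i\ge2$, such that
\[R\simeq\C[x_0,\ldots,x_n,z_1,\ldots,z_r]/(F_1,\ldots,F_r).\]
Here $\deg x_j=1$, $\deg z_i=k_1\cdots k_{i-1}$, and $F_i\in\C[x_0,\ldots,x_n,z_1,\ldots,z_i]$ is homogeneous and monic of degree $k_i$ in $z_i$. In particular, if $d$ is prime, then $(X,L)$ is a hypersurface.
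\end{corollary}

\begin{proof}
We argue by induction on $d$. Let $w_1,\ldots,w_{c-1}$ be the degrees larger than $1$ of the minimal generators, and let $e_1,\ldots,e_c$ be the degrees of the minimal relations. By (\ref{eqn.hilbert})
\[\prod_{i=1}^c(1-T^{e_i})=(1-T^d)\prod_{j=1}^{c-1}(1-T^{w_j}).\]
So the $e_i$ are a permutation of $w_1,\ldots,w_{c-1},d$, and Lemma \ref{lem.degrees} gives $w_j<d$ for every $j$. If $c=1$, the statement holds with $r=1$ after a linear change of coordinates.

Assume $c>1$ and take the ambient model of Proposition \ref{prop.model}. Since $S$ and $R$ agree in degrees smaller than $d$, the algebra $S$ is a quotient of the complete intersection defined by the $c-1$ relations of degree smaller than $d$. The two algebras have the same Hilbert series, so they are equal.

Let $z$ be a generator of maximal degree $a>1$. The relations of $S$ have degree $\le a$ and no linear terms, so they do not involve $z$. Thus $S=A[z]$, with $A$ a complete intersection. The $z$-axis is fixed pointwise by $\mu_a$, so $F$ does not vanish identically on it. By Lemma \ref{lem.descent} we may take $F$ monic of degree $d/a\ge2$ in $z$, and $A$ is the limit ring of a smooth limit of degree $a$. We conclude by applying the induction hypothesis to $A$.
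\end{proof}

\begin{corollary}\label{cor.pfaffian}
Let $n\ge3$ and $d\ge2$. If the limit ring $R$ is Cohen--Macaulay of codimension at most $3$, then it is a complete intersection, and the conclusion of Corollary \ref{cor.ci} holds.
\end{corollary}

\begin{proof}
Since $R$ has depth at least $2$, it is the whole section ring of $(X,L)$. It is factorial by Remark \ref{rem.picard}, and Gorenstein because $K_X\simeq L^{d-n-2}$. Gorenstein algebras of codimension at most $2$ are complete intersections, so we may assume that the codimension is $3$.

Write a minimal presentation $R=P/J$, and let $w_1,w_2$ be the degrees of the two generators of degree larger than $1$. By the Buchsbaum--Eisenbud theorem \cite{BE}, the minimal graded resolution has the form
\[0\to P(-\sigma)\to\bigoplus_{i=1}^{2s+1}P(e_i-\sigma)\xrightarrow{\ M\ }\bigoplus_{i=1}^{2s+1}P(-e_i)\to P,\]
where $e_1\le\cdots\le e_{2s+1}$ and $M$ is skew-symmetric. Up to sign, the $i$-th generator $f_i$ of $J$ is the Pfaffian of the matrix obtained by deleting the $i$-th row and column of $M$. Suppose $s\ge2$. By (\ref{eqn.hilbert})
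\[1-\sum_iT^{e_i}+\sum_iT^{\sigma-e_i}-T^\sigma=(1-T^d)(1-T^{w_1})(1-T^{w_2}).\]
Comparing the terms of degree smaller than $\sigma-e_{2s+1}$, we see that at most three of the $e_i$ are smaller than this number. The nonzero entries of $M$ have positive degree, so the last row of $M$ is zero outside the first three columns.

Expanding $f_1$ along the last row gives
\[f_1=ab+a'b',\]
with $a,b,a',b'$ homogeneous elements of the irrelevant ideal. The polynomial $f_1$ is irreducible, being an element of least degree of the prime ideal $J$. Hence $a,b,a',b'$ are nonzero and have degree smaller than $e_1$.

The map $P\to R$ is bijective in degrees smaller than $e_1$. So the irreducible factors of $a,b,a',b'$ remain irreducible in $R$, and nonproportional factors remain nonproportional. Since $R$ is factorial and $ab=-a'b'$ in $R$, the polynomials $ab$ and $a'b'$ are proportional in $P$. This contradicts the irreducibility of $f_1$. Therefore $s=1$, and $R$ is a complete intersection.
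\end{proof}

\begin{remark}\label{rem.open}
By Theorem \ref{thm.main}, a positive answer to Mori's question in prime degree $p$ is equivalent to the absence of minimal relations of degree larger than $p$ in limit rings of dimension $n\ge3$. We have not proved this in general. The results above show that a counterexample would have a limit ring that is not a complete intersection, and that is either not Cohen--Macaulay or of codimension at least $4$. They also show that, along any sequence of counterexamples of fixed dimension with $p\to\infty$, the largest degree of a minimal generator must tend to infinity.
\end{remark}

\end{document}
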